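\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Per}{Per}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\CA}{\mathcal A}
\newcommand{\CG}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bc}{\mathbf c}
\newcommand{\db}{\bar\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\Step}[1]{\smallskip\noindent\textit{Step #1.}}

\title{Monopoles on $\C\times\Sigma$ with Linear Energy Growth}
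\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Seiberg-Witten equations on $\C\times\Sigma$, perturbed by a harmonic 1-form on the closed Riemann surface $\Sigma$. D.~Wang proved that finite energy solutions are trivial if this form has simple zeros. We prove, for every non-zero harmonic form, that the energy of a non-trivial solution grows at least linearly with the radius. This rate is optimal: for simple zeros, solitons exist in every non-extremal spin$^c$ structure. For balanced perturbations the optimal constant is twice the least energy of a soliton. On flat tori we compute it explicitly and classify the solutions of linear growth. We also extend Wang's spatial decay theorem to multiple zeros, where the decay becomes polynomial.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations in Floer Homology}
Wang's monopole Floer homology of 3-manifolds with boundary \cite{Wan20a,Wan20b} counts monopoles on a 4-manifold with a planar end $\R_t\times[0,\infty)_s\times\Sigma$. Energy that escapes along this end produces a monopole on $\C\times\Sigma$. For the unperturbed equations there are many such monopoles \cite{Wan18}.

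Wang removes them with a harmonic 1-form $\lambda$ on $\Sigma$. Assuming that $\lambda^{1,0}$ has only simple zeros, he proves that finite energy solutions on $\C\times\Sigma$ are trivial, and that solutions with small local energy decay exponentially along the planar end \cite[Theorems 8.1 and 9.1]{Wan20a}. The assumption on the zeros makes a certain superpotential Morse, and both proofs use this. In this paper we remove that assumption, and we determine how much energy a non-trivial solution must have.

\subsection{Summary of Results}
A \emph{datum} is a quadruple $(\Sigma,g_\Sigma,\lambda,\nu)$, where $(\Sigma,g_\Sigma)$ is a closed connected oriented Riemannian surface of genus $g\ge1$, $\lambda\ne0$ is an imaginary harmonic 1-form and $\nu$ is an imaginary 2-form. As in \cite{Wan20a}, it is an \emph{$H$-surface} if the zeros of $\lambda^{1,0}$ are simple. Let $\mathfrak s$ be the spin$^c$ structure with $c_1(\mathfrak s)[\Sigma]=2(d-g+1)$, $d\in\Z$. On $\C_z\times\Sigma$, with $z=t+is$, we consider smooth solutions of
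\begin{equation}\label{SW}
\half\rho(F_{A^t}^+)=(\Psi\Psi^*)_0+\rho(\omega^+),\qquad D_A^+\Psi=0,\qquad \omega=\nu+ds\wedge\lambda .
\end{equation}
Write $B_R\subset\C$ for the disc of radius $R$ about $0$, and $\E(R)$ for the analytic energy over $B_R\times\Sigma$; see \eqref{density}. A solution is \emph{trivial} if its energy vanishes. Up to gauge it is then pulled back from $\Sigma$.

\begin{theorem}\label{T1}
For any datum and any $d$ there is $\epsilon>0$ such that every solution on $\C\times\Sigma$ with
\[
\liminf_{R\to\infty}\E(R)/R<\epsilon
\]
is trivial.
\end{theorem}

Theorem \ref{T1} follows from a local estimate, which also extends Wang's decay theorem. Let $k$ be the largest order of a zero of $\lambda^{1,0}$ if $0<d<2g-2$, and put $k=1$ otherwise.

\begin{theorem}\label{T2}
For any datum and any $d$ there are $\epsilon,\zeta,C>0$ with the following property. Take a solution on $B_R\times\Sigma$ with $R\ge4$. Suppose that either $\E(R)\le\epsilon R$, or the energy over each unit disc in $B_R$ is at most $\epsilon$. Then
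\[
\E(R/2)\le Ce^{-\zeta R}\ \text{ if }k=1,\qquad \E(R/2)\le CR^{-2/(k-1)}\ \text{ if }k\ge2 .
\]
If $d=1$ and $k\ge2$, the exponent $2/(k-1)$ is optimal for every datum.
\end{theorem}

A \emph{soliton} is a non-trivial solution that is pulled back along an orthogonal projection $\C\to\R$ and has finite energy $\sigma$ per unit length. It satisfies $\E(R)/R\to2\sigma$. The next result therefore shows that the linear rate in Theorem \ref{T1} cannot be improved.

\begin{theorem}\label{T3}
Every $H$-surface carries a soliton for each $d$ with $0<d<2g-2$.
\end{theorem}

In particular, Wang's criterion for the triviality of the Fukaya-Seidel category \cite[Section 2.2]{Wan20a} is never met in this range.

We turn to the optimal constant. Let $\sigma_*\in(0,\infty]$ be the infimum of the energies of solitons. Call the perturbation \emph{balanced} if
\[
\tau:=i\int_\Sigma\nu-\pi c_1(\mathfrak s)[\Sigma]
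\]
is zero.

\begin{theorem}\label{T4}
Suppose $\tau=0$. For every solution on $\C\times\Sigma$ the limit $\Theta=\lim_{R\to\infty}\E(R)/R$ exists in $[0,\infty]$. If $\Theta<\infty$ and the solution is non-trivial, then there are $l\ge2$ solitons, invariant in the directions $e^{i\theta_j}$ and with energies $\sigma_j$, such that
\[
\Theta=\sum_{j=1}^l\sigma_j,\qquad \sum_{j=1}^l\sigma_je^{i\theta_j}=0 .
\]
Hence the optimal constant in Theorem \ref{T1} is $2\sigma_*$. It is attained if it is finite.
\end{theorem}

The Floer homology of \cite{Wan20b} is built on flat tori with constant $\nu$ and $d=0$. There the answer is explicit for all $\tau$. Write $\Sigma=\R^2/\Lambda$, and let $\Lambda^*$ be the lattice of constant 1-forms with periods in $2\pi\Z$. We regard the exponents of a Laurent polynomial $G$ in two variables as points of $\Lambda^*$. Let $\Per(G)$ be the perimeter of their convex hull, a segment being counted twice.

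\begin{theorem}\label{T5}
Let $\Sigma$ be a flat torus, $\nu$ constant and $d=0$. The gauge classes of solutions with $\liminf\E(R)/R<\infty$ correspond bijectively to the non-zero Laurent polynomials $G$ modulo multiplication by monomials, and
\[
\lim_{R\to\infty}\frac{\E(R)}R=2\Vol(\Sigma)\,\frac{|\nu|^2+|\lambda|^2}{|\lambda|}\,\Per(G).
\]
The optimal constant in Theorem \ref{T1} is $8\pi\ell_0(|\nu|^2+|\lambda|^2)/|\lambda|$, where $\ell_0$ is the length of a shortest closed geodesic of $\Sigma$.
\end{theorem}

\begin{remark}
If $\nu\ne0$, these tori carry no solitons, by a theorem of Taubes (\cite[Proposition 4.7]{Tau01}, \cite[Section 10]{Wan20a}). So the formula $2\sigma_*$ is false in general when $\tau\neq0$. Apart from Theorem \ref{T5}, we do not determine the optimal constant for $\tau\ne0$. Outside the cases of Theorems \ref{T3} and \ref{T5}, we do not decide whether non-trivial solutions of linear growth exist.
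\end{remark}

\subsection{Gauged Landau-Ginzburg Models}
We work in the framework of \cite{Wan20a}, where \eqref{SW} is the gauged Witten equation of a holomorphic function $W$. The identity \eqref{dbar}, and the idea of turning it into a differential inequality in the radius, are due to Wang \cite{Wan18,Wan20a}. We replace his Morse-Bott estimate by a \L ojasiewicz inequality, proved with Abel's formula. We also construct a primitive of the symplectic form, valid up to an error that the equations control even when $\tau\neq0$.

Theorem \ref{T2} is analogous to Bethuel's clearing-out theorem for planar Allen-Cahn systems with non-degenerate wells \cite{Bet20}, and \eqref{mono} is analogous to Modica's monotonicity formula \cite{Mod89}. Solutions asymptotic to a fan of solitons, with a linear term in the energy, are central to the proposal of Gaiotto-Moore-Witten \cite{GMW15}; see also \cite{CV93,Wan22}. Theorem \ref{T4} obtains the energy formula of such a fan from the growth condition alone.

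Theorem \ref{T3} produces a soliton from a saddle connection of $\lambda^{1,0}$, in line with the expected relation between monopoles and flowlines of harmonic 1-forms \cite{HL97}. Its proof collapses the saddle connection, reversing the surgery that breaks up a zero in \cite{EMZ03}. The description of vortices on $(\C^*)^2$ by Laurent polynomials and Ronkin functions appears in the physics paper \cite{FNO08}, where unique solvability is assumed. The case of vortices on a cylinder is used in \cite{Tau01}.

\subsection{Organization}
Section \ref{S2} sets up the equations, and Section \ref{S3} proves the \L ojasiewicz inequality. Theorem \ref{T1} and the estimates of Theorem \ref{T2} are proved in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. Section \ref{S6} constructs the solutions that show optimality. Section \ref{S7} treats flat tori.

\section{The Gauged Witten Equations}\label{S2}

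In this section, we fix our conventions and derive the identities used throughout. We write $\|\cdot\|$ and $\|\cdot\|_j$ for the $L^2$ and $L^2_j$ norms on $\Sigma$.

\subsection{Review}
Let $L^+\to\Sigma$ be a Hermitian line bundle of degree $d$, and let $K_\Sigma$ be the Gaussian curvature. Put $\eta=-\sqrt2\lambda^{1,0}$ and $f=i*\nu-\half K_\Sigma$, so that $\tau=\int f-2\pi d$. Choose a unitary connection $B_0$ on $L^+$ with
\[
i*F_{B_0}=f-\tau|\eta|^2/\|\eta\|^2 .
\]
Let $M$ be the space of triples $P=(b,\alpha,\beta)$, where $b$ is a real 1-form defining the connection $B_0-ib$, $\alpha$ is a section of $L^+$, and $\beta$ is a $(1,0)$-form with values in $(L^+)^{-1}$. Put $\Phi=(\alpha,\beta)$; the spinor is $(\alpha,\bar\beta)$. The space $M$ carries the $L^2$ metric, the complex structure $J=(*,i,i)$ and the symplectic form $\omega_M=\langle J\cdot,\cdot\rangle$. The moment map and the superpotential are
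\begin{align*}
\mu&=*db+\half(|\alpha|^2-|\beta|^2)-\tau|\eta|^2/\|\eta\|^2,\\
W&=L+iH=\sqrt2\int_\Sigma\big(i\beta\wedge\db_b\alpha-\eta\wedge b\big).
\end{align*}
Then $\nabla H=J\nabla L$ and
\[
\|\nabla H\|^2=\|\alpha\beta-\eta\|^2+2\|\db_b\alpha\|^2+2\|\db_b\beta\|^2 .
\]
Let $\CG$ be the gauge group of $\Sigma$ and $\CG^e$ its identity component. The infinitesimal action of a real function $\xi$ is $\bd_P\xi=(d\xi,i\xi\alpha,-i\xi\beta)$, and $\nabla\langle\mu,\xi\rangle=-J\bd_P\xi$. A complex function $\phi$ acts by $e^\phi\cdot(\db_b,\alpha,\beta)=(\db_b-\db\phi,e^\phi\alpha,e^{-\phi}\beta)$, and this preserves $W$.

A configuration on $\C\times\Sigma$ is a map $P:\C\to M$ together with real functions $a_t,a_s$ on $\C\times\Sigma$. Put
\[
T=\nabla_tP=\partial_tP-\bd_Pa_t,\quad S=\nabla_sP=\partial_sP-\bd_Pa_s,\quad F=\partial_ta_s-\partial_sa_t .
\]
By \cite[Section 7.2]{Wan20a}, up to constant phases in the identifications, \eqref{SW} is the system
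\begin{equation}\label{GW}
T+JS+\nabla H=0,\qquad F+\mu=0 .
\end{equation}
The analytic energy is the integral over the plane of
\begin{equation}\label{density}
e=\|T\|^2+\|S\|^2+\|F\|^2+U(P),\qquad U=\|\nabla H\|^2+\|\mu\|^2 .
\end{equation}
A soliton has the form $P(z)=\bp(\im(e^{-i\theta}z))$, where
\begin{equation}\label{soliton}
\bp'+e^{-J\theta}\nabla L(\bp)=0,\qquad\mu(\bp)=0 .
\end{equation}

\subsection{Vacua}
A \emph{vacuum} is a zero $q=(b_q,\alpha_q,\beta_q)$ of $U$. Its sections $\alpha_q,\beta_q$ are holomorphic, with product $\eta$. For each effective divisor $D\le\Div\eta$ of degree $d$ there is exactly one $\CG$-orbit of vacua with $\Div\alpha_q=D$. This is the Kazdan-Warner argument in the proof of \cite[Proposition 7.4]{Wan20a}, which does not use the simplicity of the zeros. The linearization of that equation is the invertible operator $\bd_q^*\bd_q=d^*d+|\Phi_q|^2$, so the vacuum depends smoothly on the datum and on $D$.

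\begin{lemma}\label{compact}
\begin{enumerate}
\item We have $\|db\|^2+\|\nabla_b\Phi\|^2+\int|\Phi|^4\le C(1+U(P))$. If $U(P_j)\to0$, then modulo $\CG$ a subsequence converges in $L^2_1$ to a vacuum.
\item A sequence of solutions with locally bounded energy has a subsequence that converges smoothly on compact sets, modulo gauge. In particular, $U(P(z))$ is as small as we wish if the energy over the unit disc about $z$ is small enough.
\end{enumerate}
Both statements allow the datum to vary in a smoothly convergent sequence.
\end{lemma}

\begin{proof}
With $F_b=i*F_{B_0}+*db$, the Weitzenb\"ock formula gives
\[
U=\int_\Sigma F_b^2-2fF_b+|\nabla_b\Phi|^2+K_\Sigma|\beta|^2+|\alpha\beta-\eta|^2+\big(\half|\alpha|^2-\half|\beta|^2-f\big)^2 .
\]
The quartic terms add up to $\frac14|\Phi|^4$, which proves the inequality. Put $P_j$ in Coulomb gauge, with the harmonic part of $b$ in a fixed fundamental domain. The sequence is then bounded in $L^2_1$, so a subsequence converges in $L^4$. The elliptic estimates for $d+d^*$ and $\db$ give convergence in $L^2_1$.

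By (1), the energy bounds the $L^2$ norms of $F_A$ and $\nabla_A\Psi$ and the $L^4$ norm of $\Psi$. So (2) is the standard local compactness theorem \cite[Theorem 5.1.1]{KM07}.
\end{proof}

Thus the vacua form a discrete subset of $M/\CG^e$, with finitely many $\CG$-orbits. Fix a small $\epsilon_0\in(0,1)$. A connected family of configurations with $U\le\epsilon_0$ stays in a small $L^2_1$-neighborhood of a single orbit $\CG^eq$. Each of its members has a unique representative near $q$ in the \emph{slice} $\{\bd_q^*(P-q)=0\}$, and the projection to the slice is smooth.

\begin{lemma}[Abel's formula]\label{abel}
Let $P,P'\in M$ have non-zero holomorphic sections $\alpha,\alpha'$. Let $\Gamma$ be the preimage of a generic ray from $\infty$ to $0$ under $h=\alpha'/\alpha$, so that $\partial\Gamma=\Div\alpha'-\Div\alpha$. Then
\[
W(P')-W(P)=2\sqrt2\,\pi\int_\Gamma\eta .
\]
\end{lemma}

\begin{proof}
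Since $(b'-b)^{0,1}=-i\db h/h$, the left side is $\sqrt2\,i\int\eta\wedge dh/h$. Apply Stokes' theorem to $\log h\cdot\eta$ on $\Sigma\setminus\Gamma$.
\end{proof}

\subsection{Two Identities}
For a solution of \eqref{GW}, put $w=W\circ P$ and $n=\|\nabla H\|^2$. As $dW$ is complex linear and kills the gauge directions,
\begin{equation}\label{dbar}
(\partial_t+i\partial_s)w=dW(T+JS)=-in .
\end{equation}
Integrating the imaginary part over a disc, we get
\begin{equation}\label{N}
N(r):=\int_{B_r}n=-r\int_0^{2\pi}\im\big(e^{i\theta}w(re^{i\theta})\big)\,d\theta .
\end{equation}
Expanding $n=\|T+JS\|^2$ gives
\begin{equation}\label{split}
\E(r)=2N(r)+2\CA(r),\qquad\CA(r):=\int_{B_r}\omega_M(T,S)+\|\mu\|^2 .
\end{equation}
The second identity expresses $\CA$ as a boundary term. Let $b^h$ and $b^c$ be the harmonic and coexact parts of $b$. Define a 1-form on $M$ by
\[
\Xi_P(\dot P)=\half\re\langle i\Phi,\dot\Phi\rangle+\int_\Sigma(b^c+\half b^h)\wedge\dot b+\frac{\tau}{\|\eta\|^2}\re\langle i\beta\dot\alpha,\eta\rangle .
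\]
It is $\CG^e$-invariant and depends affinely on $P$.

\begin{lemma}\label{primitive}
At a vacuum, $\Xi_q(\bd_q\xi)=0$ for all $\xi$. For any solution,
\[
\Big|\CA(r)-\oint_{\partial B_r}\Xi_P(\nabla P)\Big|\le C|\tau|\sqrt{N(r)\E(r)} .
\]
\end{lemma}

\begin{proof}
Direct computation gives $d\Xi=\omega_M+\tau\re\Omega$, where
\[
\Omega(\dot P_1,\dot P_2)=\|\eta\|^{-2}\big\langle i(\dot\beta_1\dot\alpha_2-\dot\beta_2\dot\alpha_1),\eta\big\rangle ,
\]
and
\[
\Xi_P(\bd_P\xi)=\langle\mu,\xi\rangle-\tau\|\eta\|^{-2}\re\langle\xi(\alpha\beta-\eta),\eta\rangle .
\]
The last formula proves the first claim. By the invariance of $\Xi$ and the relation $\nabla_tS-\nabla_sT=-\bd_PF=\bd_P\mu$,
\[
\partial_t\big(\Xi(S)\big)-\partial_s\big(\Xi(T)\big)=d\Xi(T,S)+\Xi(\bd_P\mu).
\]
The form $\Omega$ is complex bilinear and skew, and $S=JT+J\nabla H$. Hence $\Omega(T,S)=\Omega(T,J\nabla H)$. The right side above is therefore $\omega_M(T,S)+\|\mu\|^2+O(|\tau|\sqrt{ne})$. Now integrate over $B_r$.
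\end{proof}

\section{A \L ojasiewicz Inequality}\label{S3}

In this section, we estimate $W$ near a vacuum that may be degenerate. Put $\kappa=(k+1)/2k\in(\frac12,1]$.

\begin{proposition}\label{loj}
If $P$ lies in the slice through a vacuum $q$ and $\|P-q\|_1$ is small, then
\[
|W(P)-W(q)|\le CU(P)^{\kappa},\qquad\|P-q\|_1\le CU(P)^{1/2k}.
\]
\end{proposition}

\begin{proof}
Write $\Div\alpha_q=\sum d_pp$ and $\Div\eta=\sum k_pp$. Near each zero $p$ of $\alpha_q$ choose a coordinate $y$ with $\eta=y^{k_p}dy$, and a cut-off function $\chi_p$ equal to $1$ near $p$. Put $\delta=U(P)^{1/2}$.

\Step1 We parametrize the holomorphic pairs near $(b_q,\alpha_q)$. Let $\pi_p(y)$ be monic polynomials of degree $d_p$ whose lower coefficients form a small vector $\bc$. Set
\[
h_\bc=1+\sum_p\chi_p\,(\pi_p/y^{d_p}-1),\quad \alpha_\bc=h_\bc\alpha_q,\quad b_\bc^{0,1}=b_q^{0,1}-i\db h_\bc/h_\bc .
\]
Near each $p$ the last formula is read as $b_\bc=b_q$. This is a smooth family with $\db_{b_\bc}\alpha_\bc=0$.

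The map $(b,\alpha)\mapsto\db_b\alpha$ from $L^2_1$ to $L^2$ is a submersion at $(b_q,\alpha_q)$. Indeed, its derivative has image of finite codimension, and an element of the annihilator is a holomorphic section whose product with $\alpha_q$ vanishes. The kernel consists of the pairs
\begin{equation}\label{kernel}
\dot\alpha=h\alpha_q,\qquad\dot b^{0,1}=-i\db h .
\end{equation}
Solving the second equation locally, we see that $h$ is uniquely the sum of an $L^2_2$ function and of polar parts of order at most $d_p$, cut off by $\chi_p$. Hence $(\bc,\phi)\mapsto e^\phi\cdot(b_\bc,\alpha_\bc)$, with $\phi\in L^2_2(\Sigma;\C)$, is a chart for the zero set.

It follows that there is a configuration $P'=e^\phi\cdot(b_\bc,\alpha_\bc,\beta')$ with $\bc,\phi$ small and $\|P-P'\|_1\le C\delta$. The maps $\nabla H$ and $\mu$ are locally Lipschitz from $L^2_1$ to $L^2$. So $U(P')\le C\delta^2$ and $|W(P)-W(P')|\le C\delta^2$. As $\phi$ is bounded,
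\begin{equation}\label{beta}
\|\alpha_\bc\beta'-\eta\|+\|\db_{b_\bc}\beta'\|\le C\delta .
\end{equation}

\Step2 We estimate $\bc$ and $W$. Near $p$, use the holomorphic frame $\alpha_q/y^{d_p}$, in which $\alpha_\bc=\pi_p$. By \eqref{beta} and the Cauchy transform, $\beta'$ is $O(\delta)$-close in $L^2$ to $g_0\,dy$, for some holomorphic function $g_0$. The holomorphic function $r=y^{k_p}-\pi_pg_0$ is then $O(\delta)$ in $L^2$, and hence uniformly on a smaller disc. Let $y_i$ be the roots of $\pi_p$.

If $d_p<k_p$, then $0<d<2g-2$, so $k_p\le k$. Evaluating $r$ at the roots gives $|y_i|^{k_p}\le C\delta$. So the lower coefficients of $\pi_p$ are $O(\delta^{1/k})$, and $\sum y_i^{k_p+1}=O(\delta^{1+1/k})$.

If $d_p=k_p$, then $y^{k_p}-\pi_p$ is the remainder of $r$ on division by $\pi_p$, so its coefficients are $O(\delta)$. By Newton's identities, $\sum y_i^{k_p+1}$ is a polynomial in these coefficients with no constant or linear term. It is therefore $O(\delta^2)$.

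Thus $|\bc|\le C\delta^{1/k}$. Since $h_\bc$ is close to $1$ away from the points $p$, Lemma \ref{abel} gives
\[
W(P')-W(q)=2\sqrt2\,\pi\sum_p\frac1{k_p+1}\sum_iy_i^{k_p+1}=O(\delta^{1+1/k}).
\]
This proves the first inequality.

\Step3 The operator $\beta\mapsto(\alpha_q\beta,\db_{b_q}\beta)$ from $L^2_1$ to $L^2$ is injective with closed range. So \eqref{beta} gives $\|\beta'-\beta_q\|_1\le C(\delta+|\bc|)$. Hence $P'$ is $O(\delta^{1/k})$-close to $e^\phi\cdot q$, and $\|\mu(e^\phi\cdot q)\|\le C\delta^{1/k}$. With $u=\re\phi$,
\[
\mu(e^\phi\cdot q)=d^*du+\half(e^{2u}-1)|\alpha_q|^2+\half(1-e^{-2u})|\beta_q|^2 .
\]
The linearization at $u=0$ is invertible, so $\|u\|_2\le C\delta^{1/k}$. Therefore $P$ is $O(\delta^{1/k})$-close to $e^{i\im\phi}\cdot q$. Projecting to the slice gives the second inequality.
\end{proof}

\section{Solutions of Sublinear Growth Are Trivial}\label{S4}

In this section, we prove Theorem \ref{T1} and the estimates of Theorem \ref{T2}. Call a radius $r$ \emph{good} if $U(P)\le\epsilon_0$ on $\partial B_r$. The next lemma assumes nothing about the energy inside the disc.

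\begin{lemma}\label{iso}
If $r$ is good, then $\E(r)\le Cr^{1-\kappa}\E'(r)^\kappa$.
\end{lemma}

\begin{proof}
On the circle, $P$ stays near one orbit $\CG^eq$. After a gauge transformation independent of $z$, we may take $q$ from a fixed finite list. Since \eqref{N} is unchanged when a constant is subtracted from $w$, Proposition \ref{loj} gives $N(r)\le C\int_{\partial B_r}e^\kappa$.

Now move $P|_{\partial B_r}$ into the slice by a loop in $\CG^e$. This loop need not extend over the disc, but it does not change $\Xi_P(\nabla P)$. Let $\ell$ be arc length, so that $\nabla_\ell P=\partial_\ell P-\bd_Pa_\ell$. The slice condition gives $\bd_q^*\bd_Pa_\ell=-\bd_q^*\nabla_\ell P$, whence $\|a_\ell\|_1\le C\|\nabla_\ell P\|$. Since $\Xi_q(\bd_qa_\ell)=0$,
\[
\Xi_P(\nabla_\ell P)=\Xi_q(\partial_\ell P)+(\Xi_P-\Xi_q)(\nabla_\ell P)-\Xi_q\big((\bd_P-\bd_q)a_\ell\big).
\]
The first term integrates to zero around the circle. By Proposition \ref{loj}, the other two are at most $C\|P-q\|_1\|\nabla_\ell P\|\le Ce^\kappa$. So \eqref{split} and Lemma \ref{primitive} give
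\[
\E(r)\le2N(r)+C\int_{\partial B_r}e^\kappa+C\sqrt{N(r)\E(r)} .
\]
Absorbing the last term, we get $\E(r)\le C\int_{\partial B_r}e^\kappa$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{T2}]
Suppose $\E(R)\le\epsilon R$. By Fubini's theorem, the set of $r\in[R/2,R-1]$ with $\E(r+1)-\E(r-1)>16\epsilon$ has measure at most $R/8$. For small $\epsilon$ the remaining radii are good, by Lemma \ref{compact}. Under the other hypothesis, every $r\in[R/2,R-1]$ is good. In both cases the good radii in this interval have measure at least $R/8$.

If $k=1$, then $\E'\ge c\,\E$ at good radii. As $\E$ is non-decreasing,
\[
\E(R/2)\le e^{-cR/8}\E(R-1)\le CR^2e^{-cR/8}.
\]
If $k\ge2$, we may assume $\E(R/2)>0$. At good radii Lemma \ref{iso} says that
\[
-\frac d{dr}\,\E^{-\frac{k-1}{k+1}}\ge cR^{-\frac{k-1}{k+1}} .
\]
Integration gives $\E(R/2)^{-\frac{k-1}{k+1}}\ge cR^{\frac2{k+1}}$, as required.
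\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Theorem \ref{T2} shows that $\E(R_j/2)\to0$ along a sequence $R_j\to\infty$. Hence $e\equiv0$.
\end{proof}

\section{The Optimal Constant}\label{S5}

In this section, we prove Theorem \ref{T4}. We first bound the motion of $b^h$.

\begin{lemma}\label{osc}
For any solution, the oscillation of $b^h$ along a curve in $\C$ is at most $C(1+\int e\,d\ell)$.
\end{lemma}

\begin{proof}
The values of $b^h$ at vacua form finitely many cosets of $2\pi H^1(\Sigma;\Z)$. Choose $\delta>0$ so that the $\delta$-balls about these values are at least $\delta$ apart. When $b^h$ is outside the balls, $U\ge c$ by Lemma \ref{compact}, so $\|\partial_\ell b^h\|\le\sqrt e\le Ce$. A path of diameter $D$ has length at least $D/3-2\delta$ outside the balls.
\end{proof}

Let $\bp$ be a soliton. By Lemma \ref{compact} it converges in $M/\CG^e$ to vacua $q_\pm$ at its two ends. Along \eqref{soliton} we have $w'=-e^{-i\theta}n$ and $e=2n$, so
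\begin{equation}\label{jump}
W(q_+)-W(q_-)=-\half\sigma e^{-i\theta}.
\end{equation}
By Lemma \ref{osc}, a bound on $\sigma$ leaves finitely many pairs $(q_-,q_+)$ in $M/\CG^e$, up to the diagonal action of $\CG$. So $\sigma_*$ is positive, and it is attained if finite.

\begin{proof}[Proof of Theorem \ref{T4}]
\Step1 We derive a monotonicity formula. Let $T_r,T_\theta$ be the covariant derivatives of $P$ in the unit radial and angular directions. Then $T_r+JT_\theta=-e^{-J\theta}\nabla H$. Differentiating \eqref{N},
\[
\Big(\frac Nr\Big)'=-\frac1r\int_{\partial B_r}\langle e^{-J\theta}\nabla H,T_r\rangle=\frac1r\int_{\partial B_r}\|T_r\|^2-\omega_M(T,S).
\]
Put $\Theta(r)=\E(r)/r$ and $\mathcal D(r)=\int_{\partial B_r}\|T_r\|^2+\|\mu\|^2$. By \eqref{split},
\begin{equation}\label{mono}
\Theta'=\frac{2\mathcal D}r-\frac{2\CA}{r^2}.
\end{equation}
Since $\tau=0$, Lemma \ref{primitive} gives $\CA(r)=\oint\Xi_P(\nabla P)$. In this integral we may subtract from $b^h$ its value at one point of the circle. By Lemmas \ref{compact} and \ref{osc}, the integrand is then at most $C(1+\sqrt e+\E'(r))\sqrt e$. Hence
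\begin{equation}\label{area}
|\CA(r)|\le C\sqrt r\,\big(1+\E'(r)\big)^{3/2}\qquad(r\ge1).
\end{equation}
Note that $\E'=\Theta+r\Theta'$, so $\E'\le\Theta$ wherever $\Theta'\le0$. Thus \eqref{mono} and \eqref{area} give
\[
\Theta'\ge-Cr^{-3/2}(1+\Theta)^{3/2}\qquad(r\ge1).
\]
So $(1+\Theta)^{-1/2}+Cr^{-1/2}$ is non-increasing, and $\Theta(r)$ has a limit $\Theta_\infty\in[0,\infty]$.

\Step2 Assume $\Theta_\infty<\infty$; constants may now depend on the solution. The negative part of $\Theta'$ is integrable on $[1,\infty)$, and hence so is $\Theta'$. Moreover,
\[
\mathcal D\le C\big(r|\Theta'|+r^{-1/2}\big).
\]
Indeed, where $r|\Theta'|\le1$ this follows from \eqref{mono} and \eqref{area}, and elsewhere from $\mathcal D\le\E'=\Theta+r\Theta'$. So the mean of $\mathcal D+|\E'-\Theta_\infty|$ over $[R,2R]$ tends to zero. By Fubini's theorem there are $r_j\to\infty$ and $\ell_j\to\infty$ with
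\[
\E'(r_j)\to\Theta_\infty,\qquad\int_{r_j-\ell_j}^{r_j+\ell_j}\big(\mathcal D+|\E'-\Theta_\infty|\big)\,dr\to0 .
\]

\Step3 Take points $z_j\in\partial B_{r_j}$ with $\arg z_j\to\theta$. The translates of the solution by $z_j$ have locally bounded energy, so a subsequence converges on all of $\C$. The limit has $\mu=F=0$, and its derivative in the direction $e^{i\theta}$ vanishes. It is thus either trivial or a soliton satisfying \eqref{soliton}.

Extract solitons in this way, one after another, at points whose mutual distances tend to infinity. Their total energy is at most $\Theta_\infty$, so the process stops. We obtain $l\ge0$ solitons, with angles $\theta_i$ and energies $\sigma_i$. For large $j$, we have $U\le\epsilon_0$ on $\partial B_{r_j}$ outside $l$ arcs of bounded length around the chosen points.

On each remaining arc, $P$ stays near one $\CG^e$-orbit of vacua. The values of $W$ on these orbits define a step function $w_j$ on the circle. By \eqref{jump}, its jumps are $-\half\sigma_ie^{-i\theta_i}$. They add up to zero, which is the second formula of the theorem.

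On the short arcs $|w-w_j|\le C$, because $|\partial_\ell w|\le e$. Elsewhere $|w-w_j|\le Ce^\kappa$ by Proposition \ref{loj}. Therefore
\[
\int_0^{2\pi}|w-w_j|\,d\theta\le C/r_j+C\big(\E'(r_j)/r_j\big)^\kappa\to0 .
\]
Substituting in \eqref{N} and integrating by parts,
\[
\frac{N(r_j)}{r_j}=-\re\int e^{i\theta}dw_j+o(1)\longrightarrow\half\sum\sigma_i .
\]
By \eqref{area}, $\CA(r_j)/r_j\to0$. So \eqref{split} gives $\Theta_\infty=\sum\sigma_i$.

If $l=0$, the solution is trivial by Theorem \ref{T1}. The case $l=1$ is excluded by $\sum\sigma_ie^{i\theta_i}=0$. Hence a non-trivial solution has $\Theta_\infty\ge2\sigma_*$, and a soliton of energy $\sigma_*$ gives equality.
\end{proof}

\section{Solutions on $\R_s\times\Sigma$}\label{S6}

In this section, we finish the proof of Theorem \ref{T2} and prove Theorem \ref{T3}. Both arguments study \eqref{soliton}, with $\theta=0$, near a degenerate vacuum.

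\subsection{The Center Manifold}\label{S6.1}
We use the following case of Mielke's theorem (\cite{Mie88}; see also \cite[Chapter 2]{HI11}). Let $\mathsf A$ be a self-adjoint operator with compact resolvent on a Hilbert space $\mathsf X$, with domain $\mathsf Z$ and kernel $\K$. Let $Q$ be a smooth map from a neighborhood of $0$ in $\mathsf Z\times\R$ to $\mathsf X$, with $Q(0,0)=0$ and $D_vQ(0,0)=0$. Then there is a map $Y(x,\varepsilon)\in\mathsf Z\cap\K^\perp$, defined for small $(x,\varepsilon)\in\K\times\R$ and of any prescribed finite smoothness, with $Y(0,0)=0$ and $D_xY(0,0)=0$. The graph of $Y(\cdot,\varepsilon)$ is locally invariant under
\begin{equation}\label{flow}
v'=V(v,\varepsilon):=-\mathsf Av+Q(v,\varepsilon),
\end{equation}
and it contains every solution on $\R$ that stays small in $\mathsf Z$.

Let $q$ be a vacuum, and let $\mathcal H=\ker\bd_q^*\cap\ker(\bd_q^*J)$ be the orthogonal complement of the complex gauge directions. Then $\mathsf A=\Hess_qL$ is self-adjoint on $\mathcal H$, with compact resolvent. An element of the kernel of $\Hess_qL$ has the form \eqref{kernel}, with $\dot\beta=-h\beta_q$. So $h$ can have poles only at common zeros of $\alpha_q$ and $\beta_q$, and smooth $h$ give the complex gauge directions. Thus $\K=0$ if there is no common zero. Suppose now that
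\begin{equation}\label{one}
\alpha_q\text{ and }\beta_q\text{ have exactly one common zero }p,\text{ and }d_p=1 .
\end{equation}
Then $\K$ is a complex line.

Let the datum depend smoothly on $\varepsilon$, with $q$ a vacuum at $\varepsilon=0$, and identify the spaces $M$ by bundle isomorphisms. Near $q$, the part $\mathcal S_\varepsilon$ of the slice on which $\mu=0$ is a graph over $\mathcal H$. Modulo gauge, \eqref{soliton} is the downward gradient flow of $L$ on $\mathcal S_\varepsilon$ for the quotient metric. In the coordinate $v\in\mathcal H$ it has the form \eqref{flow}, with $\mathsf X=\mathcal H\cap L^2_1$ and $\mathsf Z=\mathcal H\cap L^2_2$. We obtain invariant discs $\mathcal C_\varepsilon$ with coordinate $x\in\K\cong\C$. On $\mathcal C_\varepsilon$ the flow is the downward gradient flow of $L|_{\mathcal C_\varepsilon}$, and it preserves $H$.

\subsection{The Decay Rate Is Optimal}
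Let $d=1$ and $k\ge2$. Let $q$ be the vacuum whose divisor is a zero $p$ of order $k$. It satisfies \eqref{one}. We keep the datum fixed. In the notation of Section \ref{S3}, take $\pi_p=y-c$, so that $h_\bc=1-c\chi_p/y$. The configurations
\[
\Big(b_\bc,\ h_\bc\alpha_q,\ \sum_{j=0}^{k-1}(c\chi_p/y)^j\beta_q\Big)
\]
are smooth. They satisfy $\alpha\beta-\eta=-(c\chi_p/y)^k\eta$, and $\nabla H=O(|c|^k)$ in every Sobolev norm. Small complex gauge transformations move them into $\mathcal S_0$. This gives a graph $x+Y_0(x)$, tangent to $\K$, on which $\|V\|_1\le C|x|^k$.

Let $\Pi$ be the projection to $\K$, and evaluate $V$ at $x+Y(x)\in\mathcal C_0$. By invariance, $\|(1-\Pi)V\|_1\le C|x||\Pi V|$. The operator $\mathsf A$ is invertible on $\K^\perp$, and $DQ=O(|x|)$. Comparing the two graphs, we find
\[
\|Y-Y_0\|_2\le C\big(|x||\Pi V|+|x|^k\big),\qquad|\Pi V|\le C|x|^k+C|x|\,\|Y-Y_0\|_2 .
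\]
So $|x'|\le C|x|^k$ along the flow on $\mathcal C_0$.

The origin is an isolated zero of a gradient flow on $\mathcal C_0$. Hence some non-constant orbit converges to it as $s\to+\infty$ or as $s\to-\infty$. Indeed, either a non-constant forward orbit stays in a small disc, or the exit points of orbits starting ever closer to $0$ accumulate at a point whose backward orbit does.

Along this orbit $|x|\ge c|s|^{-1/(k-1)}$, so $U\ge c|s|^{-2k/(k-1)}$ by Proposition \ref{loj}. The orbit defines a solution over a half plane $\{\pm s\ge s_0\}$, with small local energy if $s_0$ is large. Take a disc of radius $R$ in this half plane, tangent to its boundary. The concentric disc of radius $R/2$ has energy at least $cR^{-2/(k-1)}$ for large $R$. This completes the proof of Theorem \ref{T2}. \qed

\subsection{Saddle Connections}
Let $g\ge2$, and suppose that the zeros of $\eta$ are simple. Denote their set by $Z$. The flat metric $|\eta|^2$, in which $\int\eta$ is a local isometry to $\C$, has cone angle $4\pi$ at each zero. A \emph{saddle connection} is a straight segment between zeros with no zero in its interior.

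Call $\eta$ \emph{generic} if any two classes in $H_1(\Sigma,Z;\Z)$ whose periods are linearly dependent over $\R$ are linearly dependent over $\mathbb Q$. The periods are local coordinates on the space of pairs (complex structure, $\eta$) with simple zeros \cite{EMZ03}. So generic pairs are dense.

\begin{lemma}\label{saddle}
If $\eta$ is generic, there is a saddle connection $\Gamma$ between distinct zeros that is parallel to no other saddle connection. Its length is at most twice the diameter of $(\Sigma,|\eta|^2)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ join $p_1\ne p_2$, and let $\Gamma'$ be a parallel saddle connection. Genericity and a comparison of boundaries show that $\Gamma'$, suitably oriented, is homologous to $\Gamma$. Call it a \emph{twin}. A twin has the same endpoints and length, it meets $\Gamma$ there at angle $2\pi$, and $\Gamma\cup\Gamma'$ is a separating simple closed curve.

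Suppose $g\ge3$. Let $\Gamma$ be a shortest path between distinct zeros, and assume that it has a twin $\Gamma'$. Let $\Gamma_1$ be a shortest path from $\{p_1,p_2\}$ to the remaining zeros, ending at $p_3$. It does not cross $\Gamma\cup\Gamma'$. Otherwise we could replace its initial part by a piece of $\Gamma$ or $\Gamma'$, which is no longer, and shorten the result at the corner. The same would hold for a twin of $\Gamma_1$. But $\Gamma_1$ and its twin would start on opposite sides of $\Gamma\cup\Gamma'$, so they could not both reach $p_3$. Thus $\Gamma_1$ has no twin.

Suppose $g=2$. The hyperelliptic involution $\iota$ satisfies $\iota^*\eta=-\eta$ and exchanges the two zeros. A shortest path from $Z$ to a fixed point of $\iota$ forms, with its image, a saddle connection $\Gamma$. A twin $\Gamma'$ would also be preserved by $\iota$. Near the fixed point, $\iota$ is a rotation by $\pi$, so it would exchange the two sides of $\Gamma\cup\Gamma'$. This is impossible, since $\iota$ acts as $-1$ on $H_1(\Sigma)$.
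\end{proof}

\begin{proposition}\label{exist}
Let $\eta$ be generic, $0<d<2g-2$, and let $\Gamma$ be as in Lemma \ref{saddle}, of length $\ell$. For any compatible metric $g_\Sigma$ and any $\nu$, there is a soliton of energy $4\sqrt2\,\pi\ell$.
\end{proposition}

\begin{proof}
The isometry $\beta\mapsto e^{i\theta}\beta$ turns $e^{i\theta}W$ into the superpotential of $e^{i\theta}\eta$. So we may assume that $\Gamma$ is horizontal, that is, $\eta$ is real along it. We deform the datum until $\Gamma$ is very short, and then use a degree argument.

\Step1 \emph{The deformation.} Let $\Gamma$ run rightwards from $p_1$ to $p_2$. There is one other horizontal segment of length $\ell$ leaving $p_1$ to the right, and one other arriving at $p_2$ from the left. As $\Gamma$ is the only horizontal saddle connection, these segments meet no further zeros, and together with $\Gamma$ they form an embedded arc.

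A primitive of $\eta$ maps a neighborhood of this arc onto a thin convex neighborhood $\mathcal N$ of $[-\ell/2,\ell/2]$. This map is a triple cover, simply branched over $\pm\ell/2$. It is therefore isomorphic to $\mathsf f_{\rho_0}$ on $\mathsf f_{\rho_0}^{-1}(\mathcal N)$, where
\[
\mathsf f_\rho(y)=y^3/3-\rho^2y,\qquad\tfrac43\rho_0^3=\ell .
\]
For $0\le\rho\le\rho_0$, replace this disc by $\mathsf f_\rho^{-1}(\mathcal N)$, with the form $d\mathsf f_\rho$. The gluing makes sense because all the maps $\mathsf f_\rho$ restrict to the connected triple cover of a collar of $\partial\mathcal N$. Choose compatible metrics, equal to $g_\Sigma$ at $\rho_0$, and keep $\nu$ fixed. We obtain data depending smoothly on $\varepsilon=\rho^2$.

The critical values of $\mathsf f_\rho$ are real, so the imaginary parts of all periods are independent of $\rho$. For $\rho>0$, the only classes with real period are thus the integer multiples of $[-\rho,\rho]$.

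Let $D_0$ consist of $d-1$ of the $2g-4$ zeros outside the disc. Choose a smooth curve of vacua $q(\rho)$, $|\rho|\le\rho_0$, with divisors $D_0+\{y=\rho\}$, and put $q_\pm=q(\pm\rho)$. Lemma \ref{abel} gives
\begin{equation}\label{drop}
W(q_-)-W(q_+)=\tfrac83\sqrt2\,\pi\rho^3 ,
\end{equation}
first for small $\rho$, and then for all $\rho$ by continuity. By the same lemma:
\begin{equation}\label{nobreak}
\text{no critical value lies in the open segment from }W(q_-)\text{ to }W(q_+).
\end{equation}

\Step2 \emph{For small $\rho>0$ there is exactly one soliton from $q_-$ to $q_+$, up to gauge and translation.} The vacuum $q=q(0)$ satisfies \eqref{one}. Any such soliton has energy $O(\rho^3)$. By Lemma \ref{compact} it stays close to $\CG^eq$, so it lies in $\mathcal C_\varepsilon$.

Let $\mathcal W(x,\varepsilon)$ be the restriction of $W$ to $\mathcal C_\varepsilon$. The Hessian of $W$ vanishes on $\K$, and the cubic part of $W$ is holomorphic. Hence $\mathcal W(x,0)=\mathcal W(0,0)+c_3x^3+O(|x|^4)$. At $x=0$, the differential $dW$ is complex linear and of size $O(\varepsilon)$. So $\partial_\varepsilon D_x\mathcal W(0,0)$ is complex linear. By Taylor's formula,
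\[
\rho^{-3}\big(\mathcal W(\rho X,\rho^2)-\mathcal W(0,\rho^2)\big)\longrightarrow\mathsf w(X)=c_3X^3+c_1X
\]
in $C^2_{loc}$ as $\rho\to0$, while the rescaled metrics become Euclidean.

The vacua $q_\pm$ lie at $x=O(\rho)$. By \eqref{drop}, they converge to critical points $X_\pm$ of $\mathsf w$ with $\mathsf w(X_-)-\mathsf w(X_+)>0$. This forces $c_1c_3\neq0$. Then $X_\pm$ are non-degenerate saddles, and the segment between them is a flowline of $-\nabla\re\mathsf w$.

For small $\rho$, an unstable orbit of $q_-$ and a stable orbit of $q_+$ follow this segment. Both cross a fixed short transversal, on which $H$ is strictly monotone. They have the same value of $H$, so they coincide. Along the other unstable orbit of $X_-$ we have $\re\mathsf w\to-\infty$. So on the other unstable orbit of $q_-$, $L$ drops below $L(q_+)$. This proves the claim.

We also need that the decaying solutions of the linearization of \eqref{flow} along this soliton are the multiples of $v'$. Let $\dot v$ be such a solution, and put $\dot Y=(1-\Pi)\dot v-D_xY(\Pi\dot v)$. By the invariance of $\mathcal C_\varepsilon$,
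\[
\dot Y'+\mathsf A\dot Y=E(s)\dot Y,\qquad\sup_s\|E(s)\|_{\mathsf Z\to\mathsf X}\to0\ \text{ as }\rho\to0 .
\]
For $\K^\perp$-valued functions, $\partial_s+\mathsf A$ has a bounded inverse from $L^2(\R;\mathsf X)$ to $L^2(\R;\mathsf Z)$. So $\dot Y=0$, and $\dot v$ is tangent to $\mathcal C_\varepsilon$. For a saddle in the plane, the linearized solutions that decay as $s\to+\infty$ form a line, as required.

\Step3 \emph{The degree argument.} Fix a small $\rho_1>0$, and let $\rho\in[\rho_1,\rho_0]$. Consider pairs $(P,a_s)$ on $\R\times\Sigma$ that differ by an $L^2_2$ term from a reference path joining $q_-$ to $q_+$. Divide by the gauge transformations $u$ with $u-1\in L^2_3$. Add as unknowns a real function $\xi\in L^2_2(\R\times\Sigma)$ and an angle $\theta\in(-1,1)$. Consider the system
\begin{equation}\label{extended}
\begin{gathered}
\nabla_sP+e^{-J\theta}\nabla L(P)-J\bd_P\xi=0,\qquad\partial_s\xi+\mu(P)=0,\\
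L(P(0))=\half\big(L(q_-)+L(q_+)\big).
\end{gathered}
\end{equation}
The first two equations imply $\partial_s^2\xi=\bd_P^*\bd_P\xi$, so $\xi=0$. Then $\im(e^{i\theta}W)$ is conserved, and \eqref{drop} forces $\theta=0$. So the solutions of \eqref{extended} are exactly the solitons from $q_-$ to $q_+$, modulo translation.

Their energy is bounded, and the vacua are non-degenerate for $\rho>0$. The standard compactness theorem for trajectories on a cylinder \cite[Sections 13 and 16]{KM07} gives convergence up to breaking. By \eqref{nobreak} no breaking occurs. Hence the solution set over $[\rho_1,\rho_0]$ is compact.

Fix $\theta$ and $\rho$, and linearize the first two equations at a soliton $\bp$. With the gauge fixing condition we obtain $\partial_s+\widehat D$, where
\[
\widehat D(\dot P,\phi)=\big(\Hess L(\dot P)-\bd^\C\phi,\ -(\bd^\C)^*\dot P\big),\quad \phi=\dot a_s+i\dot\xi,\quad\bd^\C\phi=\bd_\bp\dot a_s+J\bd_\bp\dot\xi .
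\]
The operator $\widehat D$ is self-adjoint, elliptic and invertible at both ends, so $\partial_s+\widehat D$ is Fredholm. Moreover, $\widehat D$ anti-commutes with $(\dot P,\phi)\mapsto(J\dot P,-i\phi)$; compare \cite[Section 4.2]{Wan20a}. This map therefore identifies the kernel of $\partial_s+\widehat D$ with its cokernel. It follows that \eqref{extended} has index $0$ for fixed $\rho$.

Now let $\rho=\rho_1$. An element of the kernel has $\dot\xi=0$, by the argument used for $\xi$. Its projection to the slice solves the linearization of \eqref{flow}. By Step 2, the kernel is spanned by $\bp'$, and so the cokernel is spanned by $J\bp'=-\nabla H$. The derivative of the first equation in $\theta$ is also $-\nabla H$, and the derivative of the last equation along $\bp'$ is non-zero. So at $\rho_1$ the system has exactly one solution, and it is transverse.

Suppose there is no solution at $\rho_0$. By the Sard-Smale theorem, a small perturbation supported away from $\rho_0$ and $\rho_1$ makes the solution set a compact 1-manifold with exactly one boundary point. This is absurd. So there is a soliton at $\rho_0$, and its energy is given by \eqref{jump} and \eqref{drop}.
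\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Approximate the given $H$-surface smoothly by data with generic $\eta$. Proposition \ref{exist} gives solitons for these data. Their energies are bounded above by Lemma \ref{saddle}. They are bounded away from zero, because the zeros of $\eta$ stay apart.

If $\sup_sU$ tended to zero along a subsequence, these solitons would lie in shrinking neighborhoods of a single $\CG^e$-orbit, and their energies would tend to zero by \eqref{jump}. So after a translation, $U\ge c>0$ at $s=0$. By Lemma \ref{compact}, a subsequence converges to a non-trivial solution of \eqref{soliton} with finite energy.
\end{proof}

\section{Flat Tori}\label{S7}

In this section, we prove Theorem \ref{T5}. Put $X=\C\times\Sigma$ and $m=(|\nu|^2+|\lambda|^2)^{1/2}$. Here $\Delta=\sum\partial_i^2$, and constants may depend on the solution.

\begin{proof}[Proof of Theorem \ref{T5}]
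\Step1 \emph{Reduction to vortices.} This is a non-compact version of Witten's vanishing argument \cite{Wit94}. The endomorphism $\rho(\omega^+)$ is parallel, with eigenvalues $-m$ and $m$. Write $\Psi=(\psi,\psi')$ accordingly. Let $I$ be the constant complex structure on $X$ for which the first eigenline is $\Lambda^{0,0}$. Its K\"ahler form is a multiple of $\omega^+$. The Weitzenb\"ock formula reads
\[
\nabla_A^*\nabla_A\Psi+\half|\Psi|^2\Psi+\rho(\omega^+)\Psi=0 .
\]
If a function on $X$ satisfies $\Delta y\ge y^2$ wherever it is positive, then $y\le0$. To see this, compare $y$ with $24R^2/(R^2-|z-z_0|^2)^2$ and let $R\to\infty$. Apply this first to $|\psi'|^2$ and then to $|\psi|^2-2m$. We get $\psi'=0$, and \eqref{SW} becomes
\[
\db_A\psi=0,\qquad F_A^{0,2}=0,\qquad i\Lambda F_A=v:=m-\half|\psi|^2\in[0,m].
\]
The Weitzenb\"ock formula now gives
\begin{equation}\label{v}
2mv=|\nabla_A\psi|^2+2v^2+\Delta v .
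\end{equation}
Put $\mathsf F=iF_A$, so that $|\mathsf F|^2=v^2-*(\mathsf F\wedge\mathsf F)$. By the formula for $U$ in the proof of Lemma \ref{compact},
\begin{equation}\label{bog}
e=\int_\Sigma|\mathsf F|^2+|\nabla_A\psi|^2+v^2=\int_\Sigma2mv-\Delta v-*(\mathsf F\wedge\mathsf F).
\end{equation}

The component of $I$ that maps $T\C$ to $T\Sigma$ is a similarity of ratio $|\lambda|/m$. So each $\xi\in\Lambda^*$ determines a unique $I$-holomorphic character $\chi_\xi:X\to\C^*$ with $d\log\chi_\xi=i\xi$ along $\Sigma$. We have $\log|\chi_\xi|=\langle\hat\xi,z\rangle$, where $\xi\mapsto\hat\xi$ is a similarity of ratio $m/|\lambda|$. The characters $\chi_1,\chi_2$ of a basis of $\Lambda^*$ identify $X$ with $(\C^*)^2$. The tori $\{z\}\times\Sigma$ become the orbits of $(S^1)^2$.

\Step2 \emph{Polynomials give solutions.} Let $G=\sum G_\xi\chi_\xi\neq0$ be a finite sum. A solution with divisor $\Div G$ is given by $|\psi|^2=2m|G|^2e^{-\varphi}$ and $\mathsf F=i\partial\db\varphi$, where
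\begin{equation}\label{KW}
\Delta\varphi=2m\big(1-|G|^2e^{-\varphi}\big).
\end{equation}
The function $\varphi_0(z)=\log\sum|G_\xi\chi_\xi|^2$ is convex and Lipschitz, with bounded Hessian. Let $\varphi_1=\varphi_0+O(1)$ be a mollification at a scale so large that $\Delta\varphi_1\le m$. Then $\varphi_1+C$ is a supersolution of \eqref{KW} for large $C$.

The function $1-|G|^2e^{-\varphi_0}$ is a finite sum of non-constant Fourier modes on $\Sigma$, with coefficients bounded in $z$. So $\Delta\varphi_2=1-|G|^2e^{-\varphi_0}$ has a bounded solution. Then $\varphi_0+2m\varphi_2-C$ is a subsolution for large $C$. Monotone iteration on an exhaustion of $X$ gives a solution $\varphi=\varphi_0+O(1)$. Its gradient is bounded, by elliptic estimates.

Integrate \eqref{bog} against $\chi_R=\chi(z/R)$, where $\chi$ is a compactly supported test function. The term $\Delta v$ contributes $O(1)$. So does $\mathsf F\wedge\mathsf F=-i\partial\db(i\partial\varphi\wedge\db\varphi)$. Also $2v=\Delta\varphi$ and $\varphi=2h+O(1)$, where $h(z)=\max\{\langle\hat\xi,z\rangle:G_\xi\neq0\}$. Therefore
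\[
\int_\C\chi_Re=2m\Vol(\Sigma)\int_\C\chi_R\,\Delta h+O(1).
\]
The measure $\Delta h$ is carried by the rays normal to the edges of the convex hull of the points $\hat\xi$, with the edge lengths as densities. It gives $B_R$ the mass $R\Per(G)m/|\lambda|$. As $e\ge0$, we may let $\chi$ approximate the indicator function of $B_1$ from both sides. This proves the formula for $\lim\E(R)/R$.

\Step3 \emph{Linear growth implies that the divisor is algebraic.} Take a solution with $\liminf\E(R)/R<\infty$. There are radii $r_j\to\infty$ with $\E'(r_j)\le C$ and $\E(r_j+1)\le Cr_j$. By \eqref{bog}, $\psi\not\equiv0$. Our line bundle is topologically trivial and $X$ is Stein, so $\Div\psi=\Div G$ for a holomorphic function $G$. The function $u=\log(|\psi|^2/2m)$ satisfies
\[
u\le0,\qquad\Delta u=\Delta\log|G|^2-2v\ge-2m .
\]
If $u<-1$ on all of $\{z\}\times\Sigma$, then $e(z)\ge c$. So every point of $\partial B_{r_j}$ is within a bounded distance of a fiber on which $\max u\ge-1$. The mean value inequality, applied on the universal cover, gives
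\begin{equation}\label{L1}
\int_{\{|z-z_0|<1\}\times\Sigma}|u|\le C\qquad\text{for all }z_0\in\partial B_{r_j}.
\end{equation}
Let $\chi$ be a cut-off function with bounded derivatives, equal to $1$ on $B_{r_j-1/2}$ and supported in $B_{r_j+1/2}$. By \eqref{v}, $\int\chi v\le Cr_j$. Together with \eqref{L1}, this yields $\int\chi\,\Delta\log|G|\le Cr_j$.

Let $\mathcal R(z)$ be the Ronkin function, that is, the mean of $\log|G|$ over $\{z\}\times\Sigma$. It is convex, since $\log|G|$ is plurisubharmonic. So
\[
\frac1r\int_{B_r}\Delta\mathcal R=\int_0^{2\pi}\partial_r\mathcal R\,d\theta
\]
is non-decreasing in $r$, and hence bounded. The circular means of $\mathcal R$ thus grow at most linearly. By convexity, $\mathcal R$ is Lipschitz.

By Jensen's formula, the number of zeros of $G(\cdot,\chi_2)$ in $\C^*$, averaged over any circle $|\chi_2|=\text{const}$, is then bounded by a fixed constant. The same holds with the variables exchanged. So $\Div G$ has finite area in $\mathbb{CP}^1\times\mathbb{CP}^1$, counted with multiplicity. By Bishop's theorem \cite{Bis64} its closure is analytic, and by Chow's theorem it is algebraic. We may therefore take $G$ to be a Laurent polynomial. The divisor determines it up to a monomial.

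\Step4 \emph{Uniqueness.} Let $u_G=\log|G|^2-\varphi$ come from Step 2. It also satisfies \eqref{L1}, since its maximum on each fiber is bounded below. The difference $y=u-u_G$ is smooth, and $\Delta y=2m(e^u-e^{u_G})$. So $|y|$ is subharmonic. By \eqref{L1} it is uniformly bounded on the sets $\partial B_{r_j}\times\Sigma$, and hence on $X$.

Then $\int_\Sigma y^2$ is a bounded subharmonic function on $\C$, so it is constant. This forces $y(e^u-e^{u_G})\equiv0$, and hence $y=0$. Two solutions with the same divisor and the same $|\psi|$ are gauge equivalent. This proves the bijection.

Finally, the least positive value of $\Per(G)$ is twice the length of a shortest non-zero vector of $\Lambda^*$. That length is $2\pi\ell_0/\Vol(\Sigma)$, which gives the optimal constant.
\end{proof}

\begin{thebibliography}{Wan20b}
\bibitem[Bet20]{Bet20} F. Bethuel, \emph{Asymptotics for two-dimensional vectorial Allen-Cahn systems}, arXiv:2003.10189.
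\bibitem[Bis64]{Bis64} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. 11 (1964), 289--304.
\bibitem[CV93]{CV93} S. Cecotti and C. Vafa, \emph{On classification of $N=2$ supersymmetric theories}, Comm. Math. Phys. 158 (1993), 569--644.
\bibitem[EMZ03]{EMZ03} A. Eskin, H. Masur and A. Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel-Veech constants}, Publ. Math. IH\'ES 97 (2003), 61--179.
\bibitem[FNO08]{FNO08} T. Fujimori, M. Nitta, K. Ohta, N. Sakai and M. Yamazaki, \emph{Intersecting solitons, amoeba and tropical geometry}, arXiv:0805.1194.
\bibitem[GMW15]{GMW15} D. Gaiotto, G. W. Moore and E. Witten, \emph{Algebra of the infrared: string field theoretic structures in massive $\mathcal N=(2,2)$ field theory in two dimensions}, arXiv:1506.04087.
\bibitem[HI11]{HI11} M. Haragus and G. Iooss, \emph{Local bifurcations, center manifolds, and normal forms in infinite-dimensional dynamical systems}, Springer, 2011.
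\bibitem[HL97]{HL97} M. Hutchings and Y.-J. Lee, \emph{Circle-valued Morse theory and Reidemeister torsion}, arXiv:dg-ga/9706012.
\bibitem[KM07]{KM07} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.
\bibitem[Mie88]{Mie88} A. Mielke, \emph{Reduction of quasilinear elliptic equations in cylindrical domains with applications}, Math. Methods Appl. Sci. 10 (1988), 51--66.
\bibitem[Mod89]{Mod89} L. Modica, \emph{Monotonicity of the energy for entire solutions of semilinear elliptic equations}, in: Partial differential equations and the calculus of variations, Vol. II, Birkh\"auser, 1989.
\bibitem[Tau01]{Tau01} C. H. Taubes, \emph{The Seiberg-Witten invariants and 4-manifolds with essential tori}, Geom. Topol. 5 (2001), 441--519.
\bibitem[Wan18]{Wan18} D. Wang, \emph{On finite energy monopoles on $\C\times\Sigma$}, arXiv:1811.03139.
\bibitem[Wan20a]{Wan20a} D. Wang, \emph{Monopoles and Landau-Ginzburg models I}, arXiv:2004.06227.
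\bibitem[Wan20b]{Wan20b} D. Wang, \emph{Monopoles and Landau-Ginzburg models II: Floer homology}, arXiv:2005.04333.
\bibitem[Wan22]{Wan22} D. Wang, \emph{The complex gradient flow equation and Seidel's spectral sequence}, arXiv:2209.02810.
\bibitem[Wit94]{Wit94} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994), 769--796.
\end{thebibliography}

\end{document}
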